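\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Self-calibration in inverse transport theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniqueness and stability results for the stationary inverse transport problem assume that the instrument is calibrated, either exactly or up to a small error. We show that in dimension $n\ge3$ the calibration can be recovered from the measurements themselves. The sources and the detectors may be rearranged by unknown measurable injections, weighted by unknown gains, and blurred by convolution with two arbitrary unknown probability measures. The domain is unknown as well.

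For symmetric media with positive coefficients, the data determine the domain, the attenuation, the scattering kernel and the instrument, up to a projective transformation of space and trivial normalizations. This ambiguity is exact, and it reduces to a similarity when the attenuation is isotropic. Without symmetry, the conclusion holds up to the usual gauge and the orientation of the rays.

We also prove a H\"older stability estimate for measurement errors in the $1$-Wasserstein distance, in the presence of an unknown misalignment of order one.
\end{abstract}

{\bf keywords:} Inverse transport; albedo operator; self-calibration; blind deconvolution; projective geometry; Wasserstein distance.

\section{Introduction}\label{sec:intro}

This paper is about recovering the coefficients of the stationary linear transport equation
\begin{equation}\label{eq:transport}
\begin{aligned}
v\cdot\nabla u(x,v)+\sigma(x,v)u(x,v)&=\int_Vk(x,v',v)u(x,v')\,dv'&&\text{in }X\times V,\\
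u&=f&&\text{on }\Gamma_-.
\end{aligned}
\end{equation}
Here $X\subset\R^n$ is open, bounded and convex, and $V=\mathbb S^{n-1}$. Particles enter through $\Gamma_-\subset\partial X\times V$ and leave through $\Gamma_+\subset\partial X\times V$. They are removed at the rate $\sigma$, the {\em attenuation}, and deflected from $v'$ to $v$ at the rate $k$, the {\em scattering kernel}. Boundary measurements are described by the albedo operator $A:f\mapsto u|_{\Gamma_+}$.

For $n\ge3$, Choulli and Stefanov \cite{CS} proved that $A$ determines $\sigma=\sigma(x)$ and $k$. If $\sigma$ depends on $v$, the pair is determined up to a gauge \cite{ST}. Stability with respect to the norm of $A$ as an operator on $L^1$ is also known \cite{Wang,BJ08,MST}.

To know $A$, however, one must first know the instrument. This includes the shape of $\partial X$, the ray that each source emits, the ray that each detector collects, their strengths, and their blur. Bal and Jollivet \cite{BJ} observed that the slightest blur or misalignment is an error of order one in the $L^1$ operator norm. They measured errors in a Wasserstein distance instead, and obtained H\"older estimates for line integrals of $\sigma$ and for the attenuated kernel. These estimates treat the calibration error as noise. They are informative when that error is small, and they do not give exact recovery unless it vanishes.

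Our first objective is to show that the calibration error need be neither small nor known. We attach to each incoming and each outgoing ray an unknown label and an unknown gain, and we blur both sets of labels by unknown point spread functions. No regularity is required, so the rays may be shuffled arbitrarily. We prove that the resulting table of measurements still determines the medium and the instrument.

Some ambiguity must remain, since nothing fixes the position or the size of the medium. Moreover, \eqref{eq:transport} does not see the speed at which a line is traveled, and is therefore covariant under projective transformations. For symmetric media we show that there is no other obstruction. In particular, in the standard model $\sigma=\sigma(x)>0$, $k=k(x,v\cdot v')>0$, {\em the uncalibrated measurements determine the domain and both coefficients up to a similarity}.

Two mechanisms are responsible. A blur of the sources multiplies the Fourier transform of the data by a function of the source frequency alone. The albedo operator cannot produce such a factor, because its null space is finite dimensional, and so the blur can be identified. Once it is removed, single scattering shows which pairs of rays intersect. This relation does not depend on the labels or the gains, and we prove that it forces any relabeling to be projective.

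Our second objective is a quantitative version of the second mechanism. We allow an unknown domain and an unknown bi-Lipschitz misalignment of order one. We show that a Wasserstein error $\eps$ in the data leads to an error $\eps^\beta$ in the domain, the coefficients and the misalignment. In this estimate blur is counted as part of $\eps$. The exact removal of blur rests on analytic continuation, and we claim no H\"older stability for it.

\medskip

Section \ref{sec:main} describes the measurements and states the theorems. Section \ref{sec:fwd} collects the properties of the forward problem that we need. Section \ref{sec:inc} states the geometric results on intersecting lines. The theorems are proved in section \ref{sec:proofs}, and the geometric results in section \ref{sec:app}.

We use the singular decomposition of the albedo operator from \cite{CS,BJ08}, the removal of the gauge by symmetry from \cite{ST}, and the method of localized Lipschitz test functions from \cite{BJ}. The identification of the blur adapts the argument of Gassiat, Le Corff and Leh\'ericy \cite{GLL} for deconvolution with unknown noise, which is related to the zero sheets of Lane and Bates \cite{LB}. Their theorem assumes a nondegeneracy condition at every complex frequency. We verify a weaker condition for albedo operators and show that it suffices.

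That incidence-preserving bijections of the lines of projective space come from collineations or correlations is a theorem of Chow \cite{Chow}. Local versions of the fundamental theorem of projective geometry are in \cite{Sh,AS}, and a probabilistic version over finite fields is in \cite{KLOS}. We need a measurable and an approximate version on bounded sets, and we prove both. The passage from measurability to continuity is in the spirit of \cite{Ja}. Points are also recovered from families of intersecting rays in \cite{KLU}, where the data are calibrated and time-resolved.

In diffuse optical tomography, gains and positions of the sources and detectors are often estimated numerically along with the medium \cite{Oh,Stott,SNBA}. Identifiability under an unknown geometry has been studied for the conductivity equation \cite{KLO}, for tomography with unknown angles \cite{BB}, and for uncalibrated cameras \cite{HZ}, where a projective ambiguity also appears. We know of no earlier uniqueness theorem of this kind for \eqref{eq:transport}. We refer to \cite{Bal09} for a review of inverse transport, and to \cite{Bal26} for the loss of stability in optically thick media.

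\section{Uncalibrated measurements and main results}\label{sec:main}

An oriented line is a pair $\ell=(x^\perp,v)$ with $v\in V$ and $x^\perp\perp v$. The set $\cL$ of oriented lines carries the measure $d\ell=dx^\perp dv$ and the distance $\dd$ induced by $\R^{2n}$. We write $\ell(x,v)$ for the line through $x$ with direction $v$, and $-\ell$ for the line $\ell$ with reversed orientation. If $t$ is arc length on $\ell$, then $dx\,dv=dt\,d\ell$. We identify both $\Gamma_-$ and $\Gamma_+$ with the set $\cL_X$ of lines that meet $X$. The usual measure on $\Gamma_\pm$ then becomes $d\ell$.

A {\em medium} is a triple $(X,\sigma,k)$, where $\sigma$ and $k$ are nonnegative bounded Borel functions. Let $\tau_\pm(x,v)$ be the distance from $x$ to $\partial X$ in the direction $\pm v$, and set
\[
E_\pm(x,v)=\exp\Big(-\int_0^{\tau_\pm(x,v)}\sigma(x\pm tv,v)\,dt\Big).
\]
Similarly, $E(x,y)$ is the attenuation factor along the segment from $x$ to $y$. The solution of \eqref{eq:transport} is $u=\sum_{m\ge0}K^mJf$, where
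\begin{align*}
Jf(x,v)&=E_-(x,v)f(\ell(x,v)),\\
Ku(x,v)&=\int_0^{\tau_-(x,v)}\!\!E(x-tv,x)\int_Vk(x-tv,v',v)u(x-tv,v')\,dv'dt.
\end{align*}
The {\em albedo measure} $\bA=\sum_{m\geq0}\bA^{(m)}$ on $\cL_X\times\cL_X$ is defined by
\[
\int f(\ell')\varphi(\ell)\,d\bA^{(m)}(\ell',\ell)=\int_{\cL_X}\varphi\,(K^mJf)|_{\Gamma_+}\,d\ell .
\]
All media are assumed to be {\em subcritical}, by which we mean that $\bA$ is finite. This holds under either of the usual conditions $\int k\,dv\le\sigma$ and $\|(\tau_++\tau_-)\int k\,dv\|_\infty<1$, and $\bA$ is then the kernel of the usual albedo operator \cite{CS,Bal09}.

\medskip

An {\em instrument} consists of the following objects.
\begin{itemize}
\item {\em Labels}: bounded injective Borel maps $a:\cL_X\to\R^p$ and $b:\cL_X\to\R^q$. We assume that the supports of $a_*d\ell$ and $b_*d\ell$ have Hausdorff dimension greater than $1$.
\item {\em Gains}: bounded Borel functions $g,h>0$ on $\cL_X$.
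\item {\em Blurs}: probability measures $\mu$ on $\R^p$ and $\nu$ on $\R^q$.
\end{itemize}
The labels could be pixel and angle indices in $\R^{2n-2}$, or the entry and exit points together with the direction in $\R^{2n}$, or any measurable rearrangement of these. A {\em configuration} is a medium together with an instrument. Its unblurred and blurred measurements are the measures on $\R^p\times\R^q$ given by
\begin{equation}\label{eq:data}
\bN=(a\times b)_*\big((g\otimes h)\bA\big),\qquad \bM=(\mu\otimes\nu)*\bN .
\end{equation}
When the blurs have densities, this means that the source $y$ emits $g(\ell')\mu(y-a(\ell'))$ and that the detector $z$ integrates the outgoing flux against $h(\ell)\nu(z-b(\ell))$. We assume that $\bM$ is known on all of $\R^p\times\R^q$. Every other object in \eqref{eq:data} is unknown.

Replacing $a$ by $a+y_0$ and $\mu$ by $\mu*\delta_{-y_0}$ does not change $\bM$, and the same is true for $b$ and $\nu$. We call this a {\em translation of the labels}. From now on the index $j=1,2$ refers to two configurations in $\R^n$.

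\begin{theorem}\label{thm:blur}
Let $n\ge2$ and $\bM_1=\bM_2$. Then, after a translation of the labels of the second configuration, $\mu_1=\mu_2$, $\nu_1=\nu_2$ and $\bN_1=\bN_2$.
\end{theorem}

The blurs may be smooth, singular, band-limited or heavy-tailed. If the domain, the labels and the gains are known, the translation must be zero and the theorem recovers $A$ itself.

\medskip

We next describe the action of projective transformations. These are the maps $Px=(Bx+b_0)/\lambda(x)$, with $\lambda$ affine, defined by an invertible matrix of size $n+1$. We say that $P$ is {\em finite} where $\lambda\ne0$. At such a point put
\[
L=DP(x),\qquad \tilde v=\frac{Lv}{|Lv|},\qquad P\ell(x,v)=\ell(Px,\tilde v),\qquad \Delta=\frac{|\det L|^2}{|Lv|^{n+1}}.
\]
We shall see that the line $P\ell$ and the number $\Delta$ depend only on $\ell=\ell(x,v)$. Define
\begin{equation}\label{eq:pull}
P^*\sigma(x,v)=|Lv|\,\sigma(Px,\tilde v),\qquad
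P^*k(x,v',v)=\frac{|\det L|\;k(Px,\tilde v',\tilde v)}{(|Lv'|\,|Lv|)^{(n-1)/2}} .
\end{equation}
Suppose that $P^{-1}$ is finite on $\bar X$. The {\em pull-back} of a configuration consists of the medium $(P^{-1}X,P^*\sigma,P^*k)$, the labels $a\circ P$ and $b\circ P$, the gains $\Delta^{1/2}g\circ P$ and $\Delta^{1/2}h\circ P$, and the same blurs. By Lemma \ref{lem:cov} below, it produces the same measurements.

Without scattering, the rays could be rearranged at will. We therefore assume that there is a nonempty open set $Y\subset X$, the {\em scattering region}, such that
\begin{equation}\label{eq:HP}\tag{HP}
k>0\ \text{ a.e. on }Y\times V\times V,\qquad k=0\ \text{ elsewhere}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $n\ge3$, let both media satisfy \eqref{eq:HP}, and let $\bM_1=\bM_2$. Translate the labels as in Theorem \ref{thm:blur}. Then there are a projective transformation $P$, finite on $\bar Y_1$, and a measurable sign $\theta(\ell)=\theta(-\ell)\in\{\pm1\}$ such that $PY_1=Y_2$ up to null sets and
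\begin{equation}\label{eq:labels}
a_1(\ell)=a_2(\theta P\ell),\qquad b_1(\ell)=b_2(\theta P\ell)\qquad\text{for a.e. }\ell\in\cL_{Y_1}.
\end{equation}
Moreover, there is a function $\phi>0$ on $Y_1\times V$, locally Lipschitz along almost every line, such that for a.e. $(x,v',v)\in Y_1\times V\times V$
\begin{equation}\label{eq:gauge}
\begin{aligned}
\sigma_1(x,v)&=\theta\,P^*\sigma_2(x,\theta v)-v\cdot\nabla\log\phi(x,v),\\
k_1(x,v',v)&=\frac{\phi(x,v)}{\phi(x,v')}\,P^*k_2(x,\theta'v',\theta v),
\end{aligned}
\end{equation}
where $\theta=\theta(\ell(x,v))$ and $\theta'=\theta(\ell(x,v'))$.
\end{theorem}

When $\theta=1$, \eqref{eq:gauge} is the gauge relation of \cite{ST}, except that the boundary values of $\phi$ are absorbed by the gains. The sign cannot be omitted in general. If $\sigma=0$ and $k=k(x)$, then reversing any symmetric set of lines, on both $\Gamma_-$ and $\Gamma_+$, leaves $\bA$ unchanged.

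Both the gauge and the sign disappear in the usual physical models. We call a medium {\em symmetric} if
\begin{equation}\label{eq:HS}\tag{HS}
k(x,v',v)=k(x,v,v'),\qquad \sigma(x,-v)=\sigma(x,v)>0\qquad\text{for }x\in Y .
\end{equation}
This class is stable under pull-back.

\begin{theorem}\label{thm:sym}
Let $n\ge3$ and let both media satisfy \eqref{eq:HP} and \eqref{eq:HS}.
\begin{itemize}
\item[(i)] If $\bM_1=\bM_2$, then in Theorem \ref{thm:general} we have $\theta=1$, $\sigma_1=P^*\sigma_2$ and $k_1=P^*k_2$ a.e. over $Y_1$.
\item[(ii)] If in addition $\sigma_1$ and $\sigma_2$ do not depend on $v$, then $P$ is a similarity.
\item[(iii)] Let $Y_j=X_j$. Then $\bM_1=\bM_2$ if and only if, up to null sets, the first configuration is obtained from the second by a translation of the labels, a projective pull-back, and a change of gains $(g,h)\mapsto(cg,h/c)$ with $c>0$ constant.
\end{itemize}
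\end{theorem}

In case (ii), one known length, such as the diameter of $Y$, determines the scattering region and its coefficients up to a Euclidean isometry.

\medskip

We turn to stability. For $M\ge1$, let $\cK(M)$ be the class of unblurred configurations with the following properties:
\begin{itemize}
\item $B(0,1/M)\subset X\subset B(0,M)$, \eqref{eq:HS} holds with $Y=X$, and $\bA$ has mass at most $M$;
\item $\sigma,k,g,h$ take values in $[1/M,M]$ and are $M$-Lipschitz;
\item $a$ and $b$ are bounded by $M$ and are $M$-bi-Lipschitz embeddings of $(\cL_X,\dd)$.
\end{itemize}
The two instruments are not required to be close to each other. As in \cite{BJ}, we measure errors by
\[
W(\bN_1,\bN_2)=\sup\Big\{\int F\,d(\bN_1-\bN_2)\ :\ |F|\le1,\ \operatorname{Lip}F\le1\Big\}.
\]
Any blur that moves labels by at most $\eta$ on average, whether or not it is a convolution, contributes $O(\eta)$ to this distance.

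\begin{theorem}\label{thm:stab}
Let $n\ge3$. There are $\beta=\beta(n)>0$ and $C=C(n,M)$ with the following property. If two configurations in $\cK(M)$ satisfy $W(\bN_1,\bN_2)\le\eps$ with $\eps>0$, then there is a projective transformation $P$, which is $C$-bi-Lipschitz on $X_1$, such that
\begin{multline*}
\dd_H(PX_1,X_2)+\|\sigma_1-P^*\sigma_2\|_\infty+\|k_1-P^*k_2\|_\infty\\
+\|a_1-a_2\circ P\|_\infty+\|b_1-b_2\circ P\|_\infty\le C\eps^\beta .
\end{multline*}
Here $\dd_H$ is the Hausdorff distance, and each norm is taken over the set where both terms are defined. If $\sigma_1$ and $\sigma_2$ do not depend on $v$, then $P$ can be chosen to be a similarity.
\end{theorem}

The proof gives $\beta=1/(432n^2)$, which we have not tried to improve. The restriction $n\ge3$ is used both to isolate single scattering and in the geometric argument. We do not address unknown labels in the plane.

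\section{Forward theory}\label{sec:fwd}

This section describes the terms of the albedo measure, its projective covariance, and the null space of $A$. We use the operator
\[
G\rho(x)=\int_X|x-y|^{1-n}\rho(y)\,dy .
\]
The kernel of $G^m$ is at most $C_m|x-y|^{1-n}$ for all $m\ge1$, and the kernel of $G^{n+1}$ is bounded.

\subsection{The collision expansion}

The ballistic term $\bA^{(0)}$ is carried by the diagonal of $\cL_X\times\cL_X$. Its density with respect to $d\ell$ is $E_-E_+$, which is constant along each line. For $m\ge1$, polar coordinates about each collision point show that $\bA^{(m)}$ is the image of the measure
\begin{equation}\label{eq:Am}
E_-(x_1,v_0)\prod_{i=1}^mk(x_i,v_{i-1},v_i)\prod_{i=1}^{m-1}\frac{E(x_i,x_{i+1})}{|x_{i+1}-x_i|^{n-1}}\;E_+(x_m,v_m)\,dx_1\cdots dx_m\,dv_0\,dv_m
\end{equation}
under the map to $(\ell(x_1,v_0),\ell(x_m,v_m))$. Here $v_i$ is the direction of $x_{i+1}-x_i$ for $0<i<m$.

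Let $m_x$ be the image of $dv$ under $v\mapsto\ell(x,v)$. For a bounded open set $Y$, define the {\em incidence measure}
\[
I_Y=\int_Ym_x\otimes m_x\,dx .
\]
Outside the null set $v=\pm v'$, a pair of intersecting lines determines $(x,v',v)$. In these coordinates $I_Y=dx\,dv'dv$.

\begin{lemma}\label{lem:exp}
Both marginals of $\bA$ are equivalent to $d\ell$. The measure $\bA-\bA^{(0)}$ gives no mass to the graph of any Borel map. For $m\ge2$, $\bA^{(m)}\ll d\ell'd\ell$. If $n\ge3$, then $\bA^{(1)}$ is singular with respect to $d\ell'd\ell$. Under \eqref{eq:HP}, $\bA^{(1)}$ is equivalent to $I_Y$.
\end{lemma}

\begin{proof}
Use $dx\,dv=dt\,d\ell$ at the first and last collisions in \eqref{eq:Am}. This gives the absolute continuity of the marginals, and that of $\bA^{(m)}$ for $m\ge2$. The marginals of $\bA^{(0)}$ have positive density. When all other variables in \eqref{eq:Am} are fixed, at most one $v_m$ yields a prescribed outgoing line, so graphs have no mass. Finally, $\bA^{(1)}$ has density $E_-(x,v')k(x,v',v)E_+(x,v)$ with respect to $I_X$, and almost no pair of lines intersects when $n\ge3$.
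\end{proof}

\subsection{Projective covariance}

Along a line we have
\begin{equation}\label{eq:moeb}
P(x+tv)=Px+\frac{t\,\lambda(x)}{\lambda(x+tv)}\,Lv .
\end{equation}
Hence $\lambda^2Lv$ is constant along the line. Since $\det L$ is a constant multiple of $\lambda^{-n-1}$, both $P\ell$ and $\Delta$ depend only on $\ell$. The measures transform according to
\begin{equation}\label{eq:jac}
d(Px)=|\det L|\,dx,\qquad d\tilde v=\frac{|\det L|}{|Lv|^n}\,dv,\qquad d\tilde t=|Lv|\,dt,\qquad d(P\ell)=\Delta\,d\ell ,
\end{equation}
where the last identity follows from the first three.

\begin{lemma}\label{lem:cov}
A configuration and its pull-back have the same $\bN$ and the same $\bM$.
\end{lemma}

\begin{proof}
Put $u^*(x,v)=\Delta^{1/2}u(Px,\tilde v)$. Since $\Delta$ is constant along lines,
\[
v\cdot\nabla u^*+(P^*\sigma)u^*=|Lv|\,(v\cdot\nabla u+\sigma u)^* .
\]
By \eqref{eq:pull} and \eqref{eq:jac}, $\int P^*k\,u^*dv'=|Lv|\,(\int k\,u\,dv')^*$. So $u\mapsto u^*$ intertwines the operators $J$ and $K$ of the two media. The albedo operator of the pull-back therefore sends $\Delta^{1/2}f\circ P$ to $\Delta^{1/2}(Af)\circ P$. Integrate against $\Delta^{1/2}\varphi\circ P$ and use $d(P\ell)=\Delta\,d\ell$.
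\end{proof}

\subsection{The null space of the albedo operator}

\begin{lemma}\label{lem:null}
The bounded functions $f$ with $Af=0$ form a finite dimensional space. The same holds for the transpose of $A$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and $u=\sum K^mJf$. The source term $\int k\,u\,dv'$ is integrable, because $\bA$ is finite and $E_+$ is bounded below. Thus $u\in L^1(X\times V)$, and $u$ solves \eqref{eq:transport} along almost every line, with initial value $f$ and final value $Af$.

Suppose that $Af=0$ and put $\rho=\int|u|\,dv$. Integrating backward from $\Gamma_+$ gives
\[
|u(x,v)|\le C\int_0^{\tau_+(x,v)}\rho(x+tv)\,dt .
\]
Hence $\rho\le CG\rho$, and by iteration $\rho\le CG^{n+1}\rho$. It follows that $\|u\|_\infty\le C\|u\|_{L^2}$. By Grothendieck's classical argument, such a space is finite dimensional: if $u_1,\dots,u_N$ are orthonormal, then $\sum|u_i|^2\le C^2$ a.e., so that $N\le C^2|X\times V|$. The map $f\mapsto u$ is injective, which proves the first claim.

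By \eqref{eq:Am}, the transpose of $A$ is, after reversal of all lines, the albedo operator of the medium with coefficients $\sigma(x,-v)$ and $k(x,-v,-v')$.
\end{proof}

\section{Rigidity of the incidence relation}\label{sec:inc}

The results of this section are proved in section \ref{sec:app}. The first one is a local and stable form of the fundamental theorem of projective geometry.

\begin{lemma}\label{lem:coll}
Let $n\geq2$, $R\ge1$ and $\delta\ge0$. Let $D\subset B(0,R)$ be convex, and let $f:D\to B(0,R)$ send every segment into the $\delta$-neighborhood of a line. Let $x_0,\dots,x_n\in D$ be such that the simplices with vertices $x_i$ and $f(x_i)$ have volume at least $1/R$, and let $t_i$ and $T_i$ be their barycentric coordinates. Let $U$ be a ball of radius $1/R$ on which, for every $i$, $t_i\ge1/R$, $|T_i\circ f|\ge1/R$, and $T_i\circ f$ has constant sign.

Then there is a ball $U'\subset U$ of radius $c$ on which $f$ is either within $C\delta^{1/2}$ of a constant, or within $C\delta$ of a projective transformation whose matrix and inverse matrix have norm at most $C$. The constants $c,C>0$ depend only on $n$ and $R$.
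\end{lemma}

It leads to two rigidity statements for maps of lines.

\begin{proposition}\label{prop:rigid}
Let $n\ge3$ and let $Y_1,Y_2\subset\R^n$ be nonempty, bounded and open. Let $\Phi:\cL_{Y_1}\to\cL$ be a Borel map, defined almost everywhere, such that $(\Phi\times\Phi)_*I_{Y_1}\ll I_{Y_2}$. Then there is a projective transformation $P$, finite on $\bar Y_1$, such that $\Phi(\ell)\in\{P\ell,-P\ell\}$ for a.e. $\ell\in\cL_{Y_1}$.
\end{proposition}

In the next two statements, the constants $c,C>0$ depend only on $n$ and $M$.

\begin{proposition}\label{prop:approx}
Let $n\ge3$, $0<\delta\le c$, and let $X_1,X_2$ be open and convex with $B(0,1/M)\subset X_j\subset B(0,M)$. Let $\Phi_1:\cL_{X_1}\to\cL_{X_2}$ and $\Phi_2:\cL_{X_2}\to\cL_{X_1}$ be maps such that
\begin{itemize}
\item[(i)] $\dd(\Phi_j\ell,\Phi_j\ell')\le M\dd(\ell,\ell')+\delta$, and $\Phi_1\Phi_2$ and $\Phi_2\Phi_1$ move each line by at most $\delta$;
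\item[(ii)] if $\ell$ and $\ell'$ meet in $X_j$, then $\Phi_j\ell$ and $\Phi_j\ell'$ pass within $\delta$ of a common point of the other domain.
\end{itemize}
Then there are a projective transformation $P$ and a constant $\theta\in\{\pm1\}$ with
\[
\dd_H(PX_1,X_2)\le C\delta,\qquad \dd(\Phi_1\ell,\theta P\ell)\le C\delta^{1/2}\quad\text{for all }\ell\in\cL_{X_1}.
\]
The maps $P$ and $P^{-1}$ are finite and have $C^2$ norms at most $C$ on the $c$-neighborhoods of $X_1$ and $X_2$ respectively.
\end{proposition}

The last lemma shows how incidence can be read from the mass of small sets. Let $Q_r(\ell',\ell)$ be the product of the balls of radius $r$ in $\cL$ centered at $\ell'$ and $\ell$. We write $\bA^{(\ge2)}=\sum_{m\ge2}\bA^{(m)}$.

\begin{lemma}\label{lem:mass}
Let $n\ge3$ and consider a configuration in $\cK(M)$. Let $0<r<1$, $\ell',\ell\in\cL_X$ and $Q_r=Q_r(\ell',\ell)$.
\begin{itemize}
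\item[(a)] $(\bA-\bA^{(0)})(Q_r)\le Cr^{3n-3}$. If $\ell'=\ell$, then $\bA^{(0)}(Q_r)\ge cr^{2n-2}$.
\item[(b)] If $\ell'$ and $\ell$ meet in $X$, then $\bA^{(1)}(Q_r)\ge cI_X(Q_r)\ge c^2r^{3n-2}$.
\item[(c)] If $\rho\ge Cr$ and no point of $X$ is within $\rho$ of both lines, then $\bA(Q_r)\le Cr^{4n-4}\rho^{1-n}$.
\item[(d)] If the directions of the two lines satisfy $|v\pm v'|\ge s$, then $\bA^{(\ge2)}(Q_r)\le Cs^{-1}r^{3n-2+1/3}$.
\end{itemize}
\end{lemma}

\section{Proof of Theorems \ref{thm:blur}, \ref{thm:general}, \ref{thm:sym} and \ref{thm:stab}}\label{sec:proofs}

We use the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}: an injective Borel map between standard Borel spaces sends Borel sets to Borel sets. In particular $a^{-1}$ and $b^{-1}$ are Borel, and $a_*$ and $b_*$ are injective on finite measures.

\subsection{Proof of Theorem \ref{thm:blur}}

The measure $\bN$ has compact support, so that
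\[
F(\zeta,\omega)=\int e^{i(\zeta\cdot y+\omega\cdot z)}\,d\bN(y,z)
\]
is an entire function of exponential type on $\C^p\times\C^q$, with $F(0,0)>0$.

\medskip\noindent{\em Step 1: $F(\zeta,\cdot)$ cannot vanish identically for all $\zeta$ in a piece $Z$ of a smooth complex hypersurface of $\C^p$.}
Suppose that it does. Uniqueness of the Fourier transform, the injectivity of $b$ and the positivity of $h$ give $A(ge^{i\zeta\cdot a})=0$ for all $\zeta\in Z$. Let $S$ be the support of $a_*d\ell$. By Lemma \ref{lem:null}, the functions $y\mapsto e^{i\zeta\cdot y}$, $\zeta\in Z$, span a finite dimensional subspace of $C(S)$.

Fix $\zeta_0\in Z$ and a basis $e_1,\dots,e_{p-1}$ of the tangent space at $\zeta_0$. Differentiate $m$ times along a holomorphic curve in $Z$ with velocity $e_l$ at $\zeta_0$. We obtain an element of the subspace that equals $e^{i\zeta_0\cdot y}$ times a polynomial with leading part $(ie_l\cdot y)^m$. These elements are linearly dependent on $S$. So for each $l$, some polynomial whose leading part is a positive power of $e_l\cdot y$ vanishes on $S$.

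The common zero set of these $p-1$ polynomials in $\C^p$ has at most one point at infinity, and thus has dimension at most one. Its real points have Hausdorff dimension at most one, contrary to the assumption on $a$. The same argument applies with $\zeta$ and $\omega$ exchanged, using the transpose of $A$.

\medskip\noindent{\em Step 2: factorization.}
For real $(\zeta,\omega)$ we have
\begin{equation}\label{eq:four}
\hat\mu_1(\zeta)\hat\nu_1(\omega)F_1(\zeta,\omega)=\hat\mu_2(\zeta)\hat\nu_2(\omega)F_2(\zeta,\omega).
\end{equation}
Define the meromorphic functions
\[
R(\zeta)=\frac{F_1(\zeta,0)}{F_2(\zeta,0)},\qquad R'(\omega)=\frac{F_1(0,\omega)}{F_2(0,\omega)} .
\]
No factor in \eqref{eq:four} vanishes near the origin, and $\hat\mu_j(0)=\hat\nu_j(0)=1$. Hence $R=\hat\mu_2/\hat\mu_1$ and $R'=\hat\nu_2/\hat\nu_1$ in a real neighborhood of the origin. By analytic continuation,
\[
F_1(\zeta,\omega)=R(\zeta)R'(\omega)F_2(\zeta,\omega)\qquad\text{on }\C^p\times\C^q .
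\]

If the divisor of $R$ is not trivial, there is a smooth piece of hypersurface $Z$ near which $R$ or $1/R$ is holomorphic, and on which it vanishes. For $\zeta\in Z$, $F_1(\zeta,\cdot)$ or $F_2(\zeta,\cdot)$ then vanishes near $\omega=0$, hence everywhere. This contradicts Step 1. So $R=e^Q$ with $Q$ entire and $Q(0)=0$.

On each complex line through the origin, $F_1(\cdot,0)$ and $F_2(\cdot,0)$ have exponential type and the same zeros. By Hadamard's theorem $Q$ is linear on each such line, and therefore linear. Thus $R(\zeta)=e^{i\zeta\cdot y_0}$. The vector $y_0$ is real, as it is the difference of the barycenters of the first marginals of $\bN_1$ and $\bN_2$. Likewise $R'(\omega)=e^{i\omega\cdot z_0}$ with $z_0$ real.

After translating the labels by $(y_0,z_0)$ we have $F_1=F_2$, that is, $\bN_1=\bN_2$. The functions $F_1(\cdot,0)$ and $F_1(0,\cdot)$ are nonzero on dense sets of real points. So \eqref{eq:four} gives $\mu_1=\mu_2$ and $\nu_1=\nu_2$. \qed

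\begin{remark}
The blur may differ from one part of the instrument to another. Suppose that the sources and the detectors form finitely many arrays, each with its own label space and its own blur, and that $k>0$ a.e. in $X\times V\times V$. Then each pair of arrays has nonzero data. The factor $R$ of a source array is the same for all detector arrays, since it equals $\hat\mu_2/\hat\mu_1$ near the origin. A divisor of $R$ thus again yields null vectors of $A$, and the proof applies to each array.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}

By Theorem \ref{thm:blur} we may assume that $\bN_1=\bN_2$. Taking marginals and using Lemma \ref{lem:exp}, we see that $(a_1)_*d\ell$ and $(a_2)_*d\ell$ are equivalent. Hence $\Phi=a_2^{-1}\circ a_1$ is a Borel bijection between subsets of full measure of $\cL_{X_1}$ and $\cL_{X_2}$, and it preserves null sets in both directions. The same holds for $\Psi=b_2^{-1}\circ b_1$, and
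\[
(\Phi\times\Psi)_*\big((g_1\otimes h_1)\bA_1\big)=(g_2\otimes h_2)\bA_2 .
\]
The image of the ballistic term is carried by the graph of $\Psi\circ\Phi^{-1}$. By Lemma \ref{lem:exp} it is carried by the diagonal, so that $\Psi=\Phi$ a.e.

The map $\Phi\times\Phi$ preserves the diagonal and the null sets of $d\ell'd\ell$. We may therefore equate separately the diagonal parts, and the singular parts off the diagonal:
\begin{equation}\label{eq:parts}
(\Phi\times\Phi)_*\big((g_1\otimes h_1)\bA_1^{(m)}\big)=(g_2\otimes h_2)\bA_2^{(m)},\qquad m=0,1 .
\end{equation}
In particular $(\Phi\times\Phi)_*I_{Y_1}$ is equivalent to $I_{Y_2}$. Proposition \ref{prop:rigid} gives $\Phi(\ell)=\theta(\ell)P\ell$ a.e. on $\cL_{Y_1}$, which is \eqref{eq:labels}. Since $\Phi$ is injective, $\theta(-\ell)=\theta(\ell)$ a.e. Comparing the distributions of the intersection points gives $PY_1=Y_2$ up to null sets. In particular the open set $PY_1$ lies in $\bar X_2$, hence in $X_2$.

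Define the weights
\begin{equation}\label{eq:w}
\begin{gathered}
w_j^-(x,v)=g_j(\ell(x,v))E_{j,-}(x,v),\qquad w_j^+(x,v)=h_j(\ell(x,v))E_{j,+}(x,v),\\
\tilde w^\pm(x,v)=\Delta^{1/2}\,w_2^\pm(Px,\theta\tilde v).
\end{gathered}
\end{equation}
Reversing a symmetric set of lines preserves $d\ell$ and $dx\,dv'dv$. By \eqref{eq:jac}, the Jacobian of $(x,v',v)\mapsto(Px,\tilde v',\tilde v)$ is
\[
\frac{|\det L|^3}{(|Lv'|\,|Lv|)^n}=\Delta(\ell')^{1/2}\Delta(\ell)^{1/2}\,\frac{|\det L|}{(|Lv'|\,|Lv|)^{(n-1)/2}} .
\]
Equating densities in \eqref{eq:parts} therefore gives, a.e. over $Y_1$,
\begin{equation}\label{eq:dens}
\begin{aligned}
w_1^-(x,v)\,w_1^+(x,v)&=\tilde w^-(x,v)\,\tilde w^+(x,v),\\
w_1^-(x,v')\,k_1(x,v',v)\,w_1^+(x,v)&=\tilde w^-(x,v')\,P^*k_2(x,\theta'v',\theta v)\,\tilde w^+(x,v).
\end{aligned}
\end{equation}
Put $\phi=w_1^-/\tilde w^-=\tilde w^+/w_1^+$. The second line of \eqref{eq:dens} is the second line of \eqref{eq:gauge}. The gains, $\Delta$ and $\theta$ are constant along lines. As $x$ moves with velocity $v$, the point $Px$ moves with velocity $\theta|Lv|$ times the unit vector $\theta\tilde v$. Hence
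\[
v\cdot\nabla\log w_1^-=-\sigma_1,\qquad v\cdot\nabla\log\tilde w^-=-\theta P^*\sigma_2(x,\theta v),
\]
which gives the first line of \eqref{eq:gauge}. \qed

\subsection{Proof of Theorem \ref{thm:sym}}

(i) Both $k_1(x,v',v)$ and $P^*k_2(x,\theta'v',\theta v)$ are positive and unchanged when $v$ and $v'$ are exchanged. So \eqref{eq:gauge} gives $\phi(x,v)^2=\phi(x,v')^2$, and $\phi$ does not depend on $v$. The first line of \eqref{eq:gauge} now reads
\[
v\cdot\nabla\log\phi(x)=\theta P^*\sigma_2(x,v)-\sigma_1(x,v)
\]
along almost every line. The left side is odd in $v$ and the right side is even, so both vanish. Since $\sigma_1>0$, we get $\theta=1$ and $\sigma_1=P^*\sigma_2$. Also $k_1=P^*k_2$.

(ii) We have $|DP(x)v|=\sigma_1(x)/\sigma_2(Px)$, so $DP$ is conformal a.e. on $Y_1$, and everywhere on $Y_1$ by continuity. Place the origin in $Y_1$ and write $Px=P0+L_0x/(1+e\cdot x)$. Then $L_0$ is conformal. Suppose that $e\ne0$ and take a small $x\ne0$ orthogonal to $e$. For the unit vectors $v_\pm=(x/|x|\pm e/|e|)/\sqrt2$ we have $DP(x)v_\pm=L_0(v_\pm-(e\cdot v_\pm)x)$ and
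\begin{equation}\label{eq:conf}
|v_\pm-(e\cdot v_\pm)x|^2=1\mp|e||x|+\tfrac12|e|^2|x|^2 .
\end{equation}
The two lengths differ, which contradicts conformality. So $e=0$ and $P$ is a similarity.

(iii) Sufficiency follows from Lemma \ref{lem:cov}. Conversely, let $\bM_1=\bM_2$. The open convex sets $PX_1$ and $X_2$ agree up to a null set, and so are equal. The function $\phi(x)$ is constant along almost every chord of $X_1$, hence a.e. equal to a constant $c$. By (i) and \eqref{eq:jac}, $E_{1,\pm}(x,v)=E_{2,\pm}(Px,\tilde v)$. The definition of $\phi$ then gives $g_1=c\Delta^{1/2}g_2\circ P$ and $h_1=c^{-1}\Delta^{1/2}h_2\circ P$. The labels and the blurs are given by \eqref{eq:labels} and Theorem \ref{thm:blur}. \qed

\subsection{Proof of Theorem \ref{thm:stab}}

All constants depend only on $n$ and $M$. We may assume that $\eps$ is small, since otherwise the identity can be taken for $P$.

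\medskip\noindent{\em Step 1: matching the rays.}
Put $r=\eps^{1/(3n)}$. Testing against a cutoff function with Lipschitz constant $1/r$ gives
\begin{equation}\label{eq:balls}
\bN_1(B(\xi,r))\le\bN_2(B(\xi,2r))+r^{3n-1}\qquad\text{for all }\xi\in\R^{p+q}.
\end{equation}
Take $\xi=(a_1(\ell),b_1(\ell))$ with $\ell\in\cL_{X_1}$. By Lemma \ref{lem:mass}(a), the left side is at least $cr^{2n-2}$, while scattered particles contribute $O(r^{3n-3})$ to the right side. So $B(\xi,2r)$ has positive ballistic mass in the second configuration. We can thus choose $\Phi_1\ell\in\cL_{X_2}$ with
\begin{equation}\label{eq:match}
|a_2(\Phi_1\ell)-a_1(\ell)|\le2r,\qquad|b_2(\Phi_1\ell)-b_1(\ell)|\le2r .
\end{equation}
Define $\Phi_2$ in the same way, with the roles of the configurations exchanged. As the labels are bi-Lipschitz, condition (i) of Proposition \ref{prop:approx} holds with $M^2$ in place of $M$ and with error $Cr$.

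Now let $\ell'$ and $\ell$ meet in $X_1$, and take $\xi=(a_1(\ell'),b_1(\ell))$. Lemma \ref{lem:mass}(b), \eqref{eq:balls} and \eqref{eq:match} give
\[
\bA_2\big(Q_{Cr}(\Phi_1\ell',\Phi_1\ell)\big)\ge cr^{3n-2}.
\]
Let $\delta=C_1r^{1/2}$. Since $n\ge3$, we have $r^{4n-4}\delta^{1-n}\le C_1^{1-n}r^{3n-2}$. For $C_1$ large, Lemma \ref{lem:mass}(c) shows that some point of $X_2$ is within $\delta$ of both $\Phi_1\ell'$ and $\Phi_1\ell$. The same holds for $\Phi_2$.

Proposition \ref{prop:approx} now provides $P$ and $\theta$. Replace the second configuration by its pull-back under $P$. This does not change $\bN_2$, and the new configuration belongs to $\cK(C)$. So we may assume that $P$ is the identity. With $\eta=r^{1/4}$,
\begin{equation}\label{eq:close}
\dd_H(X_1,X_2)\le C\eta,\qquad\dd(\Phi_j\ell,\theta\ell)\le C\eta,\quad j=1,2 .
\end{equation}

\medskip\noindent{\em Step 2: comparing the densities.}
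Let $F$ be a function on $\cL\times\cL$ with $|F|\le1$ and $\operatorname{Lip}F\le\Lambda$, where $\Lambda\ge1$. Extend $F\circ(a_1\times b_1)^{-1}$ to a function $\tilde F$ on $\R^{p+q}$ with $|\tilde F|\le1$ and $\operatorname{Lip}\tilde F\le C\Lambda$. By \eqref{eq:close} and the analogue of \eqref{eq:match} for $\Phi_2$,
\[
\tilde F(a_2(\ell'),b_2(\ell))=F(\theta\ell',\theta\ell)+O(\Lambda\eta)\qquad\text{on }\cL_{X_2}\times\cL_{X_2}.
\]
Testing $\bN_1-\bN_2$ against $\tilde F$ gives
\begin{equation}\label{eq:weak}
\int F\,(g_1\otimes h_1)\,d\bA_1=\int F(\theta\ell',\theta\ell)\,(g_2\otimes h_2)\,d\bA_2+O(\Lambda\eta).
\end{equation}

Put $\rho=\eta^{1/(3n)}$ and $s=\rho^{1/6}$. Let $X^s$ be the set of points of $X_1$ at distance more than $s$ from $\partial X_1$. By convexity and \eqref{eq:close}, these points lie in $X_2$, at distance more than $s/2$ from $\partial X_2$. At distance at least $s/4$ from the boundary of a convex domain, $\tau_\pm$ is $C/s$-Lipschitz. Indeed it is bounded and concave in $x$, and its reciprocal, as a function of $v$, is the gauge of a convex set containing a ball of radius $s/4$. So the weights \eqref{eq:w} are $C/s$-Lipschitz there. They are also bounded above and below.

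Fix $x\in X^s$, and let $\ell'=\ell(x,v')$ and $\ell=\ell(x,v)$. We apply \eqref{eq:weak} to a cutoff function $0\le F\le1$ that equals $1$ on $Q_{\rho/2}(\ell',\ell)$, vanishes outside $Q_\rho(\ell',\ell)$, and has $\Lambda=C/\rho$.

First let $v'=v$, and divide \eqref{eq:weak} by $\int F(\lambda,\lambda)\,d\lambda\ge c\rho^{2n-2}$. The ballistic densities vary by $O(\rho/s)$ on the support of $F$. By Lemma \ref{lem:mass}(a), scattering contributes $O(\rho^{n-1})$. The error term contributes $O(\eta\rho^{1-2n})$. Hence the first line of \eqref{eq:dens} holds up to $O(s)$.

Next let $|v\pm v'|\ge s$, so that there is no ballistic contribution. Intersecting pairs in the support of $F$ meet within $C\rho/s$ of $x$, and hence in both domains. Divide \eqref{eq:weak} by $\int F\,dI_{X_1}=\int F\,dI_{X_2}\ge c\rho^{3n-2}$. The single scattering densities vary by $O(\rho/s^2)$. By Lemma \ref{lem:mass}(d), multiple scattering contributes $O(\rho^{1/3}/s)=O(s)$. The error term contributes $O(\eta\rho^{1-3n})=O(\rho)$. Hence the second line of \eqref{eq:dens} also holds up to $O(s)$.

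\medskip\noindent{\em Step 3: the coefficients.}
With $\phi=w_1^-/\tilde w^-$, Step 2 gives, for $x\in X^s$ and $|v\pm v'|\ge s$,
\[
\log k_1(x,v',v)-\log k_2(x,\theta v',\theta v)=\log\phi(x,v)-\log\phi(x,v')+O(s).
\]
The left side is symmetric in $(v',v)$ and the difference on the right is antisymmetric. So each is $O(s)$. Comparing $v$ and $-v$ with a direction orthogonal to both, we also get $\log\phi(x,v)-\log\phi(x,-v)=O(s)$.

Integrate $v\cdot\nabla\log\phi=\theta\sigma_2-\sigma_1$ along a segment in $X^s$, once in each direction, and add the results. Since the $\sigma_j$ are even in $v$,
\[
\int_0^t(\theta\sigma_2-\sigma_1)(x+t'v,v)\,dt'=O(s)\qquad\text{whenever }x,\ x+tv\in X^s .
\]
A segment of fixed length and the bound $\sigma_j\ge c$ show that $\theta=1$. Every point of $X_1$ is within $Cs^{1/2}$ of a ball of radius $s^{1/2}$ contained in $X^s$. Taking $t=s^{1/2}$ and using the Lipschitz bounds, we find $|\sigma_1-\sigma_2|\le Cs^{1/2}$ over $X_1\cap X_2$. The Lipschitz bounds likewise give $|k_1-k_2|\le Cs$ over $X_1\cap X_2$, in all directions. The estimates for the domains and the labels follow from \eqref{eq:match} and \eqref{eq:close}. This proves the theorem with $\eps^\beta=s^{1/2}$.

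Finally, suppose that the original attenuations do not depend on $v$. Then $|DP(x)v|=\sigma_1(x)/\sigma_2(Px)+O(\eps^\beta)$ on a fixed ball about the origin. In the notation of \eqref{eq:conf}, it follows that $L_0$ is within $C\eps^\beta$ of a conformal matrix, and then that $|e|\le C\eps^\beta$. So $P$ is within $C\eps^\beta$ of a similarity in $C^1$ near $X_1$. By the Lipschitz bounds, we may replace $P$ by this similarity. \qed

\section{Proof of Lemmas \ref{lem:coll} and \ref{lem:mass} and Propositions \ref{prop:rigid} and \ref{prop:approx}}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:coll}]
We may assume that $\delta$ is small, since otherwise the first alternative holds. Let $x_*$ be the center of $U$. For $u\in\R^{n+1}$, let $x(u)$ be the point with barycentric coordinates proportional to $e^{u_i}t_i(x_*)$. It lies in $U$ for $u$ in a small cube about $0$, which we shrink finitely many times below. Put $H_j(u)=\log|T_j(f(x(u)))|$.

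Changing $u_i$ alone moves $x=x(u)$ to a point $x'$ on the line through $x$ and $x_i$. The points $f(x)$, $f(x')$ and $f(x_i)$ are within $\delta$ of a line, and $|f(x)-f(x_i)|\ge c$. So for some $\kappa\in\R$,
\[
T_j(f(x'))=\kappa\,T_j(f(x))+O(\delta)\qquad\text{for all }j\ne i .
\]
Hence $H_j-H_l$ changes by $O(\delta)$ when $j,l\ne i$. It is also unchanged when the same number is added to all the $u_i$. Therefore, for $j\ne l$, there are bounded functions $\psi_{jl}$ of one variable with
\[
H_j(u)-H_l(u)=\psi_{jl}(u_j-u_l)+O(\delta).
\]
For distinct $i,j,l$ and small $s,s'$, this implies
\begin{equation}\label{eq:pex}
\psi_{ij}(s)+\psi_{jl}(s')=\psi_{il}(s+s')+O(\delta).
\end{equation}
It follows that all second differences of $\psi_{il}$ on a small interval are $O(\delta)$.

We recall why a bounded function $\psi$ on a closed interval, with second differences at most $\gamma$, is within $\gamma$ of an affine function. We may suppose that $\psi$ vanishes at the endpoints. The second difference centered at $s$ that reaches the nearest endpoint gives $2|\psi(s)|\le\sup|\psi|+\gamma$. Hence $\sup|\psi|\le\gamma$.

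So each $\psi_{jl}$ is affine up to $O(\delta)$. By \eqref{eq:pex} all the slopes equal one bounded number $\alpha$, up to $O(\delta)$. Since the signs are constant,
\begin{equation}\label{eq:power}
\frac{T_j}{T_0}(f(x(u)))=c_je^{\alpha(u_j-u_0)}+O(\delta),\qquad c\le|c_j|\le C .
\end{equation}

Consider the points $x(u)$ with $e^{u_1}=1+s$, $e^{u_2}=1-s$ and all other $u_i=0$. They are collinear. Take $s=0$ and $s=\pm s_0$, with $s_0>0$ small and fixed, and put $\gamma_\pm=(1\pm s_0)^\alpha$. By \eqref{eq:power}, the three points $(1,1)$, $(\gamma_+,\gamma_-)$ and $(\gamma_-,\gamma_+)$ span a triangle of area $O(\delta)$. That is,
\[
(\gamma_+-\gamma_-)(\gamma_++\gamma_--2)=O(\delta).
\]
By the mean value theorem, $\alpha^2|\alpha-1|\le C\delta$. Thus either $\alpha=O(\delta^{1/2})$ or $\alpha=1+O(\delta)$. In the first case \eqref{eq:power} gives the first alternative. In the second case $e^{u_j-u_0}$ is a constant multiple of $t_j/t_0$, and \eqref{eq:power} gives the second alternative.
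\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\mbox{}

\noindent{\em Step 1: concurrent lines have concurrent images.}
For a.e. $x\in Y_1$, $m_x\otimes m_x$-almost every pair of lines is sent to a pair that meets at exactly one point, which lies in $Y_2$. Let $\cC_x$ be the support of $\Phi_*m_x$. Having a common point in $\bar Y_2$ is a closed condition on a pair of lines. So $\cC_x$ is compact, and any two of its lines meet in $\bar Y_2$. A family of pairwise intersecting lines is either concurrent or coplanar.

Let $Z$ be the set of $x$ for which $\cC_x$ lies in a $2$-plane $\Pi(x)$. This plane is spanned by the images of almost every pair of lines through $x$, so $Z$ and $\Pi$ are measurable. Under $I_{Y_2}$, the plane spanned by a pair has an absolutely continuous distribution in the space of affine $2$-planes. By hypothesis, $\Pi_*(dx|_Z)$ is therefore absolutely continuous.

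For a.e. $(x,x')$, the image of the line from $x$ to $x'$ belongs to both $\cC_x$ and $\cC_{x'}$. Fix a typical $x$, and let $\mathcal P$ be the closed set of $2$-planes that contain a line of $\cC_x$. Then $\Pi(x')\in\mathcal P$ for a.e. $x'\in Z$. But $\mathcal P$ cannot contain two distinct parallel planes, since any two lines of $\cC_x$ meet. Since $n\ge3$, Fubini's theorem shows that $\mathcal P$ is a null set. Hence $Z$ is a null set.

So for a.e. $x$, the lines of $\cC_x$ have a unique common point $f(x)\in\bar Y_2$. The map $f$ is measurable and bounded, and
\begin{equation}\label{eq:flag}
f(x)\in\Phi(\ell(x,v))\qquad\text{for a.e. }(x,v)\in Y_1\times V .
\end{equation}
Under $I_{Y_2}$ the intersection point has an absolutely continuous distribution, so $f_*dx$ is absolutely continuous. Fix a ball $D\subset Y_1$. By \eqref{eq:flag}, for each $t\in(0,1)$ and a.e. $(x,y)\in D\times D$, the points $f(x)$, $f(y)$ and $f((1-t)x+ty)$ are collinear.

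\medskip\noindent{\em Step 2: continuity on a ball.}
Put
\[
w(x,y)=f(y)-f\Big(\frac{x+y}2\Big),\qquad S(x,y)=|w|^2\,\mathrm{Id}-w\otimes w\ \ge0 .
\]
Collinearity gives $S(x,y)(f(x)-f(y))=0$ a.e. Hence, for a.e. $x\in D$,
\begin{equation}\label{eq:avg}
\Big(\int_DS(x,y)\,dy\Big)f(x)=\int_DS(x,y)f(y)\,dy .
\end{equation}
Both integrals are continuous in $x$, because $f$ is bounded and translation is continuous in $L^1$. Since $f_*dx$ has no atoms, $w\ne0$ a.e. If the matrix on the left annihilates a vector $e\neq0$ at a typical $x$, then $w(x,y)$ is parallel to $e$ for a.e. $y$. Then $f(y)\in f(x)+\R e$ for a.e. $y$, contrary to the absolute continuity of $f_*dx$.

So the matrix is invertible at some point, and hence on a ball $D'\subset D$. By \eqref{eq:avg}, after a change on a null set, $f$ is continuous on $D'$. It then sends every collinear triple in $D'$ to a collinear triple.

\medskip\noindent{\em Step 3: conclusion.}
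As $f_*dx$ is absolutely continuous, almost every choice of $x_0,\dots,x_n\in D'$ gives two nondegenerate simplices. For almost every $x_*$ inside the first one, no $T_i(f(x_*))$ vanishes. Lemma \ref{lem:coll} applies with $\delta=0$ on a small ball about $x_*$. Since $f$ is not constant on any ball, it equals a projective transformation $P$ on a ball $U'$.

By \eqref{eq:flag}, $\Phi(\ell)=\pm P\ell$ for a.e. line that meets $U'$. So for a.e. $x\in Y_1$, the point $f(x)$ lies on $P\ell(x,v)$ for almost all $v$ in an open set. In projective space these lines have only the point $Px$ in common. Thus $f=P$ a.e. on $Y_1$. As $f$ is bounded, $P$ is finite on $\bar Y_1$. Using \eqref{eq:flag} once more gives $\Phi(\ell)=\pm P\ell$ for a.e. $\ell\in\cL_{Y_1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
By (i), we also have $\dd(\Phi_j\ell,\Phi_j\ell')\ge c\,\dd(\ell,\ell')-C\delta$.

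\medskip\noindent{\em Step 1: the map on points.}
Fix $x\in X_1$, and let $w(v)$ be the direction of $\Phi_1\ell(x,v)$. By (ii), any two of these lines pass within $\delta$ of a common point of $B(0,M)$. So their distance is at most $C|w(v)-w(v')|+C\delta$, and
\[
|w(v)-w(v')|\ge c|v-v'|-C\delta .
\]
For $\rho\ge C\delta$, the set $w(V)$ thus contains $c\rho^{1-n}$ points that are $c\rho$-separated. The $\rho$-neighborhood of a great $(n-2)$-sphere contains at most $C\rho^{2-n}$ such points. Fixing $\rho$ small, we can choose successively three image lines $\lambda_1,\lambda_2,\lambda_3$ whose directions satisfy $|w_1\wedge w_2\wedge w_3|\ge c$. Let $f(x)\in X_2$ be a point within $\delta$ of $\lambda_1$ and $\lambda_2$.

Let $\lambda=\Phi_1\ell(x,v)$ have direction $w$. Suppose that $\lambda_i$ and $\lambda_l$ pass within $C\delta$ of $f(x)$, and that $|w\wedge w_i\wedge w_l|\ge c$. By (ii), $\lambda$ passes within $C\delta$ of two points $f(x)+tw_i$ and $f(x)+t'w_l$. Projecting along $w$ shows that $t=O(\delta)$. Hence $\lambda$ passes within $C\delta$ of $f(x)$.

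This applies first to $\lambda=\lambda_3$. It then applies to every image line, because for every unit vector $w$, one of the three pairs satisfies $|w\wedge w_i\wedge w_l|\ge c$. We obtain
\begin{equation}\label{eq:flag2}
\operatorname{dist}\big(f(x),\Phi_1\ell(x,v)\big)\le C\delta\qquad\text{for all }(x,v)\in X_1\times V .
\end{equation}
Define $f':X_2\to X_1$ from $\Phi_2$ in the same way.

We have $\dd(\ell(x,v),\ell(x',v))\le|x-x'|$. By (i) and \eqref{eq:flag2}, $f(x')$ is within $C(|x-x'|+\delta)$ of both $\lambda_1$ and $\lambda_2$. So
\[
|f(x)-f(x')|\le C(|x-x'|+\delta),
\]
and the same holds for $f'$. Each $\Phi_1\ell(x,v)$ is $C\delta$-close to a line through $f(x)$. Applying $\Phi_2$, we see that $f'(f(x))$ is within $C\delta$ of every line through $x$. Thus $f'\circ f$, and likewise $f\circ f'$, moves points by at most $C\delta$. In particular $|f(x)-f(x')|\ge c|x-x'|-C\delta$.

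\medskip\noindent{\em Step 2: $f$ is nearly projective.}
Count separated points as in Step 1, now comparing $\rho^{-n}$ with $\rho^{1-n}$. This shows that any ball of fixed radius in $X_1$ contains a point whose image is at distance at least $c$ from $n+1$ given hyperplanes. So we can choose successively $x_0,\dots,x_n$ near the vertices of a fixed simplex in $B(0,1/M)$, with a nondegenerate image simplex. We can then choose a point near the center whose image stays away from the hyperplanes of the faces. The hypotheses of Lemma \ref{lem:coll} hold on a ball about this point, with $R\le C$ and with $C\delta$ in place of $\delta$. The lower bound on $|f(x)-f(x')|$ excludes the first alternative. Hence $|f-P|\le C\delta$ on a ball $U'$ of radius $c$.

The map $P$ is $C$-bi-Lipschitz for the standard metric of projective space. If $\ell$ meets $U'$ in a segment of length at least $c$, then \eqref{eq:flag2} shows that the projective lines $\Phi_1\ell$ and $P\ell$ are $C\delta$-close. Every $x\in X_1$ lies on two such lines that make an angle at least $c$. So $f(x)$ is $C\delta$-close to $Px$ in projective space.

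Since $f$ is bounded, $P$ is finite on $X_1$ and $|f-P|\le C\delta$ there. As $f\circ f'$ is close to the identity, $\dd_H(PX_1,X_2)\le C\delta$. The matrices of $P$ and $P^{-1}$ are bounded, and these maps are bounded on $X_1$ and $PX_1$. So their denominators are bounded below there, which gives the $C^2$ bounds.

\medskip\noindent{\em Step 3: the lines.}
If $\ell\cap X_1$ has length at least $s$, then \eqref{eq:flag2} shows that $\Phi_1\ell$ is within $C\delta/s$ of $P\ell$ or $-P\ell$. Every $\ell\in\cL_{X_1}$ is within $Cs$ of such a line, obtained by a dilation toward the origin. Taking $s=\delta^{1/2}$ gives $\dd(\Phi_1\ell,\pm P\ell)\le C\delta^{1/2}$. Since $\dd(\lambda,-\lambda)=2$ for every line $\lambda$, condition (i) shows that the sign is locally constant. It is constant because $\cL_{X_1}$ is connected.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
We first claim that for $F\ge0$,
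\begin{equation}\label{eq:multi}
\int F\,d\bA^{(\ge2)}\le C\int_{X^2\times V^2}\frac{F(\ell(y,v'),\ell(z,v))}{|y-z|^{n-1}}\,dy\,dz\,dv'dv .
\end{equation}
For each $m\le2n+2$, the bound for $\bA^{(m)}$ follows from \eqref{eq:Am} and the bound on the kernel of $G^{m-1}$. For $m\ge2n+3$, bound by constants the attenuation and scattering factors attached to the first $n+1$ and the last $n+1$ segments between collisions. Then integrate over $x_2,\dots,x_{n+1}$ and $x_{m-n},\dots,x_{m-1}$, using that $G^{n+1}$ has a bounded kernel. Since $k$ and $E_\pm$ are bounded below, the remaining integral over $x_{n+2},\dots,x_{m-n-1}$ is at most $C$ times the mass of $\bA^{(m-2n-2)}$. These masses sum to at most $M$, which proves \eqref{eq:multi}.

Let $\mathcal T'$ and $\mathcal T$ be the parts of $X$ within $Cr$ of $\ell'$ and $\ell$. They have volume at most $Cr^{n-1}$. Since $n\ge3$, we have $\int_{\mathcal T}|y-z|^{1-n}dz\le Cr$ for all $y$. On $Q_r$, each of the two directions is confined to a set of measure $Cr^{n-1}$. Hence
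\begin{equation}\label{eq:tubes}
\begin{aligned}
\bA^{(1)}(Q_r)&\le Cr^{2n-2}\,|\mathcal T'\cap\mathcal T|,\\
\bA^{(\ge2)}(Q_r)&\le Cr^{2n-2}\int_{\mathcal T'}\int_{\mathcal T}\frac{dz\,dy}{|y-z|^{n-1}} .
\end{aligned}
\end{equation}
This gives the upper bound in (a). By convexity, $X\cap B(x,r)$ contains a ball of radius $cr$ for every $x\in X$. This gives the lower bounds in (a) and (b).

Under the hypothesis of (c), there is no ballistic or single scattering contribution, and $|y-z|\ge\rho/2$ on $\mathcal T'\times\mathcal T$. So (c) follows from \eqref{eq:tubes}.

For (d), put $\rho=r^{(n-2)/n}$, so that $r\le\rho\le r^{1/3}$. The region $|y-z|>\rho$ contributes at most $Cr^{2n-2}\rho^{1-n}=Cr^n\rho$ to the double integral in \eqref{eq:tubes}. In the region $|y-z|\le\rho$, the point $y$ is within $C\rho$ of $\ell$, and so lies in a part of $\mathcal T'$ of volume at most $Cr^{n-1}\rho/s$. This region contributes at most $Cr^n\rho/s$, and (d) follows.
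\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Artstein-Avidan and B. A. Slomka, The fundamental theorems of affine and projective geometry revisited, arXiv:1604.01762.

\bibitem{Bal09} G. Bal, Inverse transport theory and applications, Inverse Problems 25 (2009), 053001.

\bibitem{Bal26} G. Bal, Instability estimates for kinetic inverse problems, arXiv:2612.36137.

\bibitem{BJ08} G. Bal and A. Jollivet, Stability estimates in stationary inverse transport, Inverse Probl. Imaging 2 (2008), 427--454.

\bibitem{BJ} G. Bal and A. Jollivet, Generalized stability estimates in inverse transport theory, Inverse Probl. Imaging 12 (2018), 59--90.

\bibitem{BB} S. Basu and Y. Bresler, Uniqueness of tomography with unknown view angles, IEEE Trans. Image Process. 9 (2000), 1094--1106.

\bibitem{CS} M. Choulli and P. Stefanov, An inverse boundary value problem for the stationary transport equation, Osaka J. Math. 36 (1999), 87--104.

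\bibitem{Chow} W.-L. Chow, On the geometry of algebraic homogeneous spaces, Ann. of Math. 50 (1949), 32--67.

\bibitem{GLL} \'E. Gassiat, S. Le Corff and L. Leh\'ericy, Deconvolution with unknown noise distribution is possible for multivariate signals, Ann. Statist. 50 (2022), 303--323.

\bibitem{HZ} R. Hartley and A. Zisserman, {\em Multiple View Geometry in Computer Vision}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Ja} A. J\'arai, {\em Regularity Properties of Functional Equations in Several Variables}, Springer, 2005.

\bibitem{Ke} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KLO} V. Kolehmainen, M. Lassas and P. Ola, The inverse conductivity problem with an imperfectly known boundary in three dimensions, SIAM J. Appl. Math. 67 (2007), 1440--1452.

\bibitem{KLOS} J. Koll\'ar, M. Lieblich, M. Olsson and W. Sawin, Topological reconstruction theorems for varieties, arXiv:2003.04847.

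\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Rigidity of broken geodesic flow and inverse problems, Amer. J. Math. 132 (2010), 529--562.

\bibitem{LB} R. G. Lane and R. H. T. Bates, Automatic multidimensional deconvolution, J. Opt. Soc. Amer. A 4 (1987), 180--188.

\bibitem{MST} S. McDowall, P. Stefanov and A. Tamasan, Stability of the gauge equivalent classes in inverse stationary transport, Inverse Problems 26 (2010), 025006.

\bibitem{Oh} S. Oh, A. B. Milstein, R. P. Millane, C. A. Bouman and K. J. Webb, Source--detector calibration in three-dimensional Bayesian optical diffusion tomography, J. Opt. Soc. Amer. A 19 (2002), 1983--1993.

\bibitem{SNBA} M. Schweiger, I. Nissil\"a, D. A. Boas and S. R. Arridge, Image reconstruction in optical tomography in the presence of coupling errors, Appl. Opt. 46 (2007), 2743--2756.

\bibitem{Sh} B. Shiffman, Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball, Enseign. Math. 41 (1995), 201--215.

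\bibitem{ST} P. Stefanov and A. Tamasan, Uniqueness and non-uniqueness in inverse radiative transfer, Proc. Amer. Math. Soc. 137 (2009), 2335--2344.

\bibitem{Stott} J. J. Stott, J. P. Culver, S. R. Arridge and D. A. Boas, Optode positional calibration in diffuse optical tomography, Appl. Opt. 42 (2003), 3154--3162.

\bibitem{Wang} J.-N. Wang, Stability estimates of an inverse problem for the stationary transport equation, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999), 473--495.

\end{thebibliography}

\end{document}
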